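\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\uL}{\underline{L}}

\begin{document}

\begin{center}
\Large\bf Nonlinear Hawkes Processes: Precise Large Deviations\\ under Optimal Memory Conditions
\end{center}
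\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Nonlinear Hawkes processes are point processes whose intensity is a nonlinear function of the whole past. We prove exact large-time asymptotics for their large deviation probabilities and tail expectations. Such results were available for affine and linear models, through formulas for the moment generating function. Here the process may be multivariate, marked, non-Markovian and inhibitory. The intensity is Lipschitz and bounded below, the interaction need not be weak, and under the usual stability conditions the tilting parameter ranges over the whole interior of the domain of the limiting cumulant generating function. A first moment of the memory kernel gives the Bahadur--Rao asymptotics and strict convexity of the rate function, and each further moment gives one more term of the expansion. The first moment cannot be dispensed with. Exponential decay of the kernel makes the rate function analytic. We also obtain exact moderate deviations at all scales. The proofs rest on a renewal structure for the exponentially tilted process.
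\end{abstract}

\section{Introduction}

In many point process models, each event changes the rate at which later events occur. The standard examples are the linear Hawkes process \cite{Hawkes}, affine point processes \cite{Errais}, and the nonlinear Hawkes process of Br\'emaud and Massouli\'e \cite{BM}, whose intensity is $\Lambda(\int_{[0,t)}h(t-s)N(ds))$. A nonlinear $\Lambda$ allows for saturation, thresholds and inhibition, and a general kernel $h$ allows for power-law memory. A basic quantity in applications is the probability that the cumulative count or loss $V(t)$ exceeds a level $Rt$ above its mean.

For linear models this probability is well understood. X.~Gao and Zhu \cite{GZ19} sharpened the large deviation principle of Zhang et al.\ \cite{Zhang} for affine point processes to an expansion
\begin{equation}\label{eq:intro}
\PP(V(t)\ge Rt)=\frac{e^{-t\cI(R)}}{\sqrt{2\pi t\eta''(\theta)}}\Big(c_0+\frac{c_1}{t}+\frac{c_2}{t^2}+\cdots\Big),\qquad \eta'(\theta)=R,
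\end{equation}
where $\eta$ is the limiting cumulant generating function. F.~Gao and Zhu \cite{GZ21} did the same for the univariate linear Hawkes process with a general kernel, refining \cite{BT}. For nonlinear Hawkes processes, the large deviation results that we know of are on the logarithmic scale. Zhu proved large deviation principles in the Markovian case \cite{Zhu15} and for increasing sublinear rate functions \cite{Zhu14}. Cattiaux, Colombani and Costa \cite{CCC} obtained deviation bounds for signed kernels of compact support. Recently Wang and Zhu \cite{WZ} complemented the central limit theorem of \cite{Zhu13} by a moderate deviation principle.

In this paper we prove \eqref{eq:intro} for nonlinear Hawkes processes. More generally, we treat every marked point process whose intensity is bounded below and Lipschitz in the past. If the influence of an event of age $t$ is bounded by a nonincreasing function $h(t)$ with $\int_0^\infty t^{v+1}h(t)dt<\infty$, the expansion holds through the term $c_v/t^v$. No monotonicity of the intensity and no bound on the size of $h$ is required. For sublinear rate functions and bounded marks, every level $R>0$ is covered, by a local or a tail estimate. See Theorems~\ref{thm:mgf} and \ref{thm:LD}.

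The difficulty is that the proofs in \cite{GZ19,GZ21} verify mod-$\phi$ convergence \cite{FMN} from an equation for $\E[e^{\theta V(t)}]$, and nonlinear models have no such equation. The extensions of the Bahadur--Rao theorem \cite{BR} in \cite{KM,FH} rely on a spectral gap, which cannot be expected with polynomial memory. Regeneration times are known for several Hawkes processes \cite{CGMT,Raad}, but one would have to show that they survive a large exponential tilt. This amounts to excluding a phase transition. The tilted law is a one-dimensional Gibbs measure, and a first moment of the interaction is the classical condition for the absence of phase transitions \cite{Ruelle68}. When the number of points per unit length is unbounded, however, the classical theory uses superstability \cite{Ruelle70,CCO}, a quadratic cost for crowding. Here the cost may be only linear.

Our approach has three steps. First, we call a time \emph{good} if the density of points is at most a constant $K$ on every interval that starts or ends there. The likelihood factorizes at a good time up to a bounded factor. A rising sun argument shows that a stretch with few good times has high density, and a linear cost is enough to make such stretches rare.

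Second, we use auxiliary randomness to select good times at which the factorization is exact. The tilted process then splits into independent pieces. The bounds on this selection hold conditionally on the path, and this allows us to control the pieces without any loss of moments.

Third, we invert the resulting two-dimensional renewal equation by Fourier analysis.

Several of the ideas have earlier sources. Histories of bounded density appear in \cite{Zhu14}, and good times are analogous to the cone points of Ornstein--Zernike theory \cite{CIV}. The passage from approximate to exact renewal adapts the minorization used for chains with long memory \cite{Berbee,CFF} and by Ott and Velenik \cite{OV}. The Fourier step is in the spirit of Uchiyama \cite{Uchiyama}.

Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the main results. Section~\ref{sec:renewal} constructs the renewal structure, and Section~\ref{sec:proofs} deduces the main theorems. The Appendix contains the Fourier estimate, the proofs of two auxiliary propositions, and the classical results that we quote.

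\section{Nonlinear Hawkes processes and existing results}\label{sec:model}

Let $\cZ$ be a standard Borel space of marks with a finite measure $\varphi$. A \emph{history} is a finite configuration in $(-\infty,0)\times\cZ$. For a configuration $\omega$ in $[0,\infty)\times\cZ$, the history at time $t$ is $\omega^t=\{(s-t,z):(s,z)\in\omega,\ s<t\}$. Given a measurable function $\lambda$ of a mark and a history, let $N$ be the marked point process that has no points before time $0$ and has compensator $\lambda(z,N^t)\varphi(dz)dt$. For a measurable $f:\cZ\to\R$ we study
\[
V(t)=\sum_{(s,z)\in N,\ s<t}f(z).
\]

\begin{assumption}\label{ass}
There are an integer $v\ge0$, a $\varphi$-integrable function $m:\cZ\to[1,\infty)$ and a nonincreasing function $h:[0,\infty)\to[0,\infty)$ such that the following hold.\\
(I) $\lambda\ge\lambda_*$ for a constant $\lambda_*>0$, and $\sup_z\lambda(z,\emptyset)<\infty$.\\
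(II) Adding a point $(-s,z')$ to a history $\omega$ changes $\lambda(z,\omega)$ by at most $m(z')h(s)$, for all $z$ and $\omega$.\\
(III) $\int_0^\infty t^{v+1}h(t)dt<\infty$.\\
(IV) $|f|\le m$ and $\varphi(f\ne0)>0$.
\end{assumption}

Let $M(t)$ be defined like $V(t)$ with $m$ in place of $f$, and put $\lambda_0=\int\lambda(z,\emptyset)\varphi(dz)$. Since $\lambda(z,N^t)\le C+h(0)M(t)$, Gronwall's inequality shows that $N$ does not explode.

The main example is the \emph{multivariate marked nonlinear Hawkes process}. It has components $N_1,\dots,N_n$ with compensators $\Lambda_i(X(t))\varphi_i(dz)dt$, where $\varphi_i$ is the law of a positive random variable $Z_i$ and
\begin{equation}\label{eq:hawkes}
X(t)=\sum_{j=1}^n\int_{[0,t)\times\R_+}z\,h_j(t-s)N_j(ds,dz),\qquad
V(t)=\sum_{j=1}^n\int_{[0,t)\times\R_+}z\,N_j(ds,dz).
\end{equation}
Suppose that each $\Lambda_i:\R^d\to[\lambda_*,\infty)$ is Lipschitz, and that the kernels $h_j=(h_{j,1},\dots,h_{j,d})$, of arbitrary signs, are dominated by a bounded nonincreasing function satisfying (III). Then Assumption~\ref{ass} holds with $\cZ=\{1,\dots,n\}\times\R_+$, $f(i,z)=z$ and $m(i,z)=1+z$. Affine $\Lambda_i$ and exponential $h_j$ give affine point processes without a diffusion part.

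Our results hold for tilting parameters in the set
\begin{equation}\label{eq:Theta}
\Theta=\Big\{\theta\in\R:\ \text{for some }\epsilon,C_1>0,\quad \E\big[e^{\theta V(t)+\epsilon M(t)}\big]\le e^{C_1(1+t)}\ \text{ for all }t\ge0\Big\}.
\end{equation}
This set is open because $|V|\le M$. It is an interval, and $\epsilon,C_1$ can be chosen uniformly on compact subsets, because $e^{\theta V}\le e^{\theta_1V}+e^{\theta_2V}$ for $\theta_1\le\theta\le\theta_2$. The next result, proved in Appendix~\ref{app:aux}, shows that under the usual stability conditions $\Theta$ is as large as it can be.

\begin{proposition}\label{prop:domain}
(i) If $0\in\Theta$, then $\Theta$ is the interior of $\{\theta:\limsup_{t\to\infty}t^{-1}\log\E[e^{\theta V(t)}]<\infty\}$.

(ii) In the model \eqref{eq:hawkes}, suppose that each $Z_i$ has a finite exponential moment and that $\Lambda_i(x)\le\nu+\sum_l\gamma_{il}|x_l|$ with $\nu,\gamma_{il}\ge0$. Put $H_{ij}=\sum_l\gamma_{il}\|h_{j,l}\|_{L^1}$. If the matrix $(\E[Z_i]H_{ij})$ has spectral radius less than one, then $\Theta=(-\infty,\theta_c)$ for some $\theta_c\in(0,\infty]$.

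(iii) In the model \eqref{eq:hawkes}, if $\Lambda_i(x)=o(|x|)$ as $|x|\to\infty$ and the $Z_i$ have all exponential moments, then $\Theta=\R$.
\end{proposition}

We recall the closest earlier results, all for univariate unmarked processes. For $\Lambda(x)=\nu+x$, a kernel $h\ge0$ with $\|h\|_{L^1}<1$, and (III) with $v\ge1$, the expansion \eqref{eq:intro} is proved in \cite{GZ21} through the term $c_{v-1}/t^{v-1}$, with remainder $O(t^{-v})$. For $\Lambda$ positive, increasing, Lipschitz and sublinear, and $h$ positive, continuous, decreasing and integrable, \cite{Zhu14} gives a large deviation principle for $V(t)/t$. Its rate function is an infimum of specific relative entropies over stationary point processes. If in addition $\int th(t)dt<\infty$ and $\mathrm{Lip}(\Lambda)\|h\|_{L^1}<1$, then \cite{WZ} gives a sample-path moderate deviation principle. None of these results is used in the proofs of our theorems.

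\section{Main results: precise large-time asymptotics}\label{sec:main}

Our first result describes the moment generating function. It takes the place of the mod-$\phi$ convergence in \cite{GZ19,GZ21}.

\begin{theorem}\label{thm:mgf}
Under Assumption~\ref{ass}, there are functions $\eta\in C^{2v+2}(\Theta)$ and $\psi\in C^{2v}(\Theta)$, with $\eta''>0$ and $\psi>0$, such that as $t\to\infty$,
\begin{equation}\label{eq:mgf}
e^{-t\eta(\theta)}\E\big[e^{\theta V(t)}\big]=\psi(\theta)+o(t^{-v})\qquad\text{locally uniformly in }\theta\in\Theta.
\end{equation}
If $h$ decays exponentially, then $\eta$ and $\psi$ extend analytically to a complex neighborhood of $\Theta$, on which the convergence is locally uniform and exponentially fast.
\end{theorem}

For $\theta\in\Theta$ and $R=\eta'(\theta)$, put $\cI(R)=\theta R-\eta(\theta)$. By Theorem~\ref{thm:mgf}, $\cI$ is of class $C^{2v+2}$ on $\eta'(\Theta)$ with $\cI''>0$, and it is analytic if $h$ decays exponentially.

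In cases (ii) and (iii) of Proposition~\ref{prop:domain}, $\eta$ is increasing, convex and at least $-\lambda_0$, so $\eta'(-\infty)=0$. In case (iii) we also have $\eta'(+\infty)=\infty$, since $V$ dominates a compound Poisson process, and hence $\eta'(\Theta)=(0,\infty)$. In particular, by the G\"artner--Ellis theorem and uniqueness of rate functions, the rate function of \cite{Zhu14} is $C^2$ and strictly convex on $(0,\infty)$ whenever the kernel has a first moment.

To state the expansions, let $[w^l]$ denote the coefficient of $w^l$. For a function $H$ of class $C^{2k}$ near $\theta$, define
\begin{equation}\label{eq:ck}
c_k[H]=\sum_{j=0}^{2k}\frac{(-1)^{k+j}(2k+2j-1)!!}{j!\,\eta''(\theta)^{k+j}}\,[w^{2k+2j}]\bigg\{\sum_{l=0}^{2k}\frac{H^{(l)}(\theta)}{l!}w^l\cdot\bigg(\sum_{l=3}^{2k+2}\frac{\eta^{(l)}(\theta)}{l!}w^l\bigg)^{j}\bigg\}.
\end{equation}
With all functions evaluated at $\theta$, the first two coefficients are
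\[
c_0[H]=H,\qquad c_1[H]=-\frac{H''}{2\eta''}+\frac{H'\eta'''}{2(\eta'')^2}+H\Big(\frac{\eta^{(4)}}{8(\eta'')^2}-\frac{5(\eta''')^2}{24(\eta'')^3}\Big).
\]
The set $\{\xi\in\R:e^{i\xi f}=1\ \varphi\text{-a.e.}\}$ is a proper closed subgroup of $\R$. We call $f$ \emph{non-lattice} if this group is trivial. Otherwise $f$ is \emph{lattice}, and we rescale $f$ and $m$ so that the group is $2\pi\Z$.

\begin{theorem}[Precise large deviations]\label{thm:LD}
Suppose Assumption~\ref{ass} holds. Let $\theta\in\Theta$ and $R=\eta'(\theta)$. Let $g:[0,\infty)\to[0,\infty)$ be nondecreasing and right-continuous, with $g(x)\le Ce^{\bar\theta x}$ for some $\bar\theta\ge0$.
\begin{itemize}
\item[(1)] Suppose $f$ is lattice. As $t\to\infty$ with $Rt\in\Z$,
\begin{equation}\label{eq:local}
\PP(V(t)=Rt)=\frac{e^{-t\cI(R)}}{\sqrt{2\pi t\eta''(\theta)}}\bigg(\sum_{k=0}^v\frac{c_k[\psi]}{t^k}+o(t^{-v})\bigg).
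\end{equation}
If $\theta>\bar\theta$, then with $\hat g(w)=\sum_{x=0}^\infty g(x)e^{-wx}$,
\begin{equation}\label{eq:tail}
\E\big[g(V(t)-Rt)1_{V(t)\ge Rt}\big]=\frac{e^{-t\cI(R)}}{\sqrt{2\pi t\eta''(\theta)}}\bigg(\sum_{k=0}^v\frac{c_k[\hat g\psi]}{t^k}+o(t^{-v})\bigg).
\end{equation}
\item[(2)] Suppose $f$ is non-lattice. If $v\ge1$, assume also Cram\'er's condition
\begin{equation}\label{eq:cramer}
\liminf_{|\xi|\to\infty}\int(1-\cos(\xi f))\,d\varphi>0.
\end{equation}
If $\theta>\bar\theta$, then \eqref{eq:tail} holds as $t\to\infty$ with $\hat g(w)=\int_0^\infty g(x)e^{-wx}dx$.
\end{itemize}
The remainder is locally uniform in $\theta\in\Theta$ in \eqref{eq:local}, and in $\theta\in\Theta\cap(\bar\theta,\infty)$ in \eqref{eq:tail}.
\end{theorem}

Taking $g=1$ gives \eqref{eq:intro}, with $c_0=\psi(\theta)/(1-e^{-\theta})$ in the lattice case and $c_0=\psi(\theta)/\theta$ otherwise. Replacing $f$ by $-f$ gives the left tail. Some condition like \eqref{eq:cramer} is needed when $v\ge1$. For a compound Poisson process with jumps $1$ and $\sqrt2$, the tilted law has atoms of order $1/t$, so the function $t\mapsto\PP(V(t)\ge Rt)$ has jumps of relative size $t^{-1/2}$.

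The next result covers all scales between the central limit theorem and large deviations.

\begin{theorem}[Precise moderate deviations]\label{thm:MD}
Suppose Assumption~\ref{ass} holds and $0\in\Theta$. Put $r=\eta'(0)$ and $\sigma^2=\eta''(0)$. If $0\le y=o(\sqrt t)$, then as $t\to\infty$,
\[
\PP\big(V(t)\ge rt+\sigma y\sqrt t\big)=\exp\Big\{\frac{y^2}{2}-t\,\cI\Big(r+\frac{\sigma y}{\sqrt t}\Big)\Big\}\int_y^\infty\frac{e^{-x^2/2}}{\sqrt{2\pi}}dx\cdot(1+o(1)).
\]
If $v\ge1$ and $y=o(t^{1/6})$, the exponential factor tends to one.
\end{theorem}

Finally, the moment condition is optimal in the following sense. The leading-order results fail without a first moment, and the exponent $v+1$ in (III) cannot be lowered in Theorem~\ref{thm:mgf}. The proof is in Appendix~\ref{app:aux}.

\begin{proposition}\label{prop:sharp}
Let $V$ count the points of a linear Hawkes process with baseline $\nu>0$ and a bounded nonincreasing kernel $h$, where $0<\|h\|_{L^1}<1$. Let $0<\theta<\|h\|_{L^1}-1-\log\|h\|_{L^1}$, let $\eta$ be the limiting cumulant generating function, and put $R=\eta'(\theta)$.

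(i) If $\int_0^\infty th(t)dt=\infty$, then $e^{-t\eta(\theta)}\E[e^{\theta V(t)}]\to0$ and $\sqrt t\,e^{t\cI(R)}\PP(V(t)\ge Rt)\to0$.

(ii) If \eqref{eq:mgf} holds at $\theta$ with $\psi(\theta)>0$, then $\int_0^\infty t^\alpha h(t)dt<\infty$ for all $0\le\alpha<v+1$.
\end{proposition}

\begin{remark}
We do not treat intensities that can vanish, or the diffusion part of the affine model in \cite{GZ19,Zhang}. If $\theta_c$ and $\eta'(\theta_c-)$ are both finite, the levels $R\ge\eta'(\theta_c-)$ have no saddle point in $\Theta$ and are not covered. The functions $\eta$ and $\psi$ are not explicit in general; \eqref{eq:one} and \eqref{eq:formulas} express them through the renewal structure.
\end{remark}

\section{A renewal structure for the tilted process}\label{sec:renewal}

Fix a compact interval $J\subset\Theta$ and a compact interval $J'$ in its interior. Positive constants $c,C$ may change from line to line, but they do not depend on $\theta\in J$ or on $t$. We write $a\asymp b$ if $cb\le a\le Cb$.

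Choose $\epsilon,C_1$ in \eqref{eq:Theta} valid on $J$, and fix $K\ge1$ with $\epsilon K/4\ge C_1+\lambda_0+1$. If \eqref{eq:cramer} holds, take $K$ so large that it still holds with the integral restricted to $\{m\le K\}$. By Markov's inequality,
\begin{equation}\label{eq:dense}
D_s:=\E\big[e^{\theta V(s)};\,M(s)\ge K(s-1)/4\big]\le Ce^{-(\lambda_0+1)s},\qquad s\ge0.
\end{equation}

\subsection{Good times}

Let $\Pi=\sum_{n\ge0}(ds\,\varphi(dz))^{\otimes n}/n!$. This measure on finite configurations factorizes over disjoint time intervals. The law of $N$ on $[0,t)$ has the $\Pi$-density \cite[Section 7.3]{DVJ}
\[
\prod_{(s,z)\in\omega}\lambda(z,\omega^s)\cdot\exp\Big(-\int_0^t\!\!\int\lambda(z,\omega^s)\varphi(dz)ds\Big).
\]
Divide $[0,t)$ into the blocks $[k,k+1)\cap[0,t)$. For integers $0\le j\le k<t$, let $L_{j,k}(\omega)$ be the factor that block $k$ contributes to this density after all points before time $j$ have been erased. Put $L[j,s)=\prod_{j\le k<s}L_{j,k}$, so that the density is $L[0,t)$.

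Let $M_k$ be the sum of $m(z)$ over the points in $[k,k+1)$, for every $k\in\Z$, and put $M[i,j)=\sum_{i\le k<j}M_k$. Define
\[
a_n=\max\{\lambda_*^{-1},\varphi(\cZ)\}\,h(n-1),\qquad A_n=\sum_{l>n}a_l,\qquad\kappa=K(K+1)\sum_{n\ge0}A_n.
\]
By (III), $\sum_n(1+n)^vA_n<\infty$. Block $k$ has at most $M_k$ points, so (I) and (II) give
\begin{equation}\label{eq:lip}
|\log L_{i,k}-\log L_{j,k}|\le(1+M_k)\sum_{l=i}^{j-1}M_l\,a_{k-l},\qquad i\le j\le k.
\end{equation}

\begin{definition}
An integer $j\in\Z$ is \emph{left-good} if $M[j-n,j)\le Kn$ for all $n\ge1$, \emph{right-good} if $M[j,j+n)\le Kn$ for all $n\ge1$, and \emph{good} if it is both. A \emph{window} of size $n$ is a set of $n$ consecutive integers in $[0,t]$. It is \emph{poor} if fewer than $n/2$ of them are good.
\end{definition}

All integers far enough from $[0,t]$ are good, and erasing points preserves goodness. If $j$ is good, the goodness of an integer on one side of $j$ is unchanged when the points on the other side are erased.

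\begin{lemma}\label{lem:good}
(i) If $j$ is left-good and $0\le i\le j\le k<t$, then
\begin{equation}\label{eq:lipgood}
|\log L_{i,k}-\log L_{j,k}|\le K(1+M_k)(A_{k-j}-A_{k-i}).
\end{equation}
(ii) If $j\in[0,t]$ is good, then $\sum_{k\ge j}K(1+M_k)A_{k-j}\le\kappa$ and
\begin{equation}\label{eq:split}
e^{-\kappa}\le\frac{L[0,t)}{L[0,j)\,L[j,t)}\le e^\kappa.
\end{equation}
(iii) If $i<j$ are good, at most $2M[i,j)/K$ integers between them are not good.
\end{lemma}

\begin{proof}
If $x_1+\dots+x_n\le Kn$ for all $n$ and $(\alpha_l)$ is nonnegative and nonincreasing, summation by parts gives $\sum_{l\le n}x_l\alpha_l\le K\sum_{l\le n}\alpha_l$. Applied to the left of $j$, this turns \eqref{eq:lip} into (i). Applied to the right of $j$, it gives the first claim in (ii). Summing \eqref{eq:lipgood} over $k\ge j$ with $i=0$ then gives \eqref{eq:split}.

For (iii), put $\Sigma(n)=\sum_{l<n}M_l-Kn$ and $\bar\Sigma(n)=\max_{l\ge n}\Sigma(l)$. Then $n$ is right-good exactly when $\bar\Sigma(n)=\Sigma(n)$. The difference $\bar\Sigma(n)-\bar\Sigma(n+1)$ is at most $K$ if $n$ is right-good, and is zero otherwise. Its sum over $i\le n<j$ is $K(j-i)-M[i,j)$. So at most $M[i,j)/K$ integers in $[i,j)$ are not right-good. The left-good integers are counted in the same way.
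\end{proof}

\begin{lemma}\label{lem:apriori}
There is a number $\eta(\theta)\in[-\lambda_0,C_1]$ such that the measures
\[
\mu_t(d\omega)=\mu_t^\theta(d\omega)=e^{\theta V(t)-t\eta(\theta)}L[0,t)\,\Pi(d\omega)
\]
have total mass at most $C$, and satisfy $\mu_t(0\text{ is good})\ge c$ and $\mu_n(0\text{ and }n\text{ are good})\ge c$ for all real $t\ge0$ and integers $n\ge0$. Moreover, for every window $I$ of size $n$,
\begin{equation}\label{eq:poor}
\mu_t(I\text{ is poor})\le Ce^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Xi_t=\E[e^{\theta V(t)}]$. Call a configuration on $[0,n)$ a bridge if $0$ and $n$ are good for it, and let $\Xi_n^\circ$ be the contribution of bridges to $\Xi_n$. The empty configuration gives $\Xi_n^\circ\ge e^{-\lambda_0n}$. Two bridges concatenate to a bridge with a good junction, so \eqref{eq:split} gives
\begin{equation}\label{eq:super}
\Xi^\circ_{n+n'}\ge e^{-\kappa}\,\Xi_n^\circ\,\Xi^\circ_{n'}\ge e^{-\kappa-\lambda_0n'}\,\Xi_n^\circ.
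\end{equation}
Conversely, split a bridge on $[0,n+n')$ at the last good time $i\le n$ and the first good time $j\ge n$. By Lemma~\ref{lem:good}(iii), $M[i,j)\ge K(j-i-1)/2$. Hence \eqref{eq:split}, \eqref{eq:super} and \eqref{eq:dense} give
\[
\Xi^\circ_{n+n'}\le e^{2\kappa}\sum_{0\le i\le n\le j\le n+n'}\Xi_i^\circ\,D_{j-i}\,\Xi^\circ_{n+n'-j}\le C\,\Xi_n^\circ\,\Xi_{n'}^\circ\sum_{i\le n\le j}e^{-(j-i)}\le C\,\Xi_n^\circ\,\Xi_{n'}^\circ.
\]
By Fekete's lemma, applied to both inequalities, $\eta=\lim n^{-1}\log\Xi_n^\circ$ exists and $\Xi_n^\circ\asymp e^{n\eta}$. Clearly $-\lambda_0\le\eta\le C_1$, and so $D_s\le Ce^{s\eta-s}$.

Now split a configuration on $[0,t)$ at its first and last good times in $[0,t]$, if it has any. Lemma~\ref{lem:good}(iii), applied with the nearest good times outside $[0,t]$, gives
\[
\Xi_t\le D_t+e^{2\kappa}\sum_{0\le i\le j\le t}D_i\,\Xi^\circ_{j-i}\,D_{t-j}\le Ce^{t\eta}.
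\]
A bridge on $[0,\lfloor t\rfloor)$ followed by an empty interval shows that $\mu_t(0\text{ is good})\ge c$.

Finally, let $I$ be poor. Let $i$ be the last good time before $I$ and $j$ the first good time after it. More than half of the integers between $i$ and $j$ are not good, so $M[i,j)\ge K(j-i-1)/4$. Splitting at $i'=\max(i,0)$ and $j'=\min(j,t)$, we obtain
\[
\mu_t(I\text{ is poor})\le e^{2\kappa-t\eta}\sum_{i',j'}\Xi_{i'}\,D_{j'-i'}\,\Xi_{t-j'}\le C\sum_{i'\le\min I,\ j'\ge\max I}e^{-(j'-i')}\le Ce^{-n}.\qedhere
\]
\end{proof}

\subsection{Exact factorization}

A \emph{decorated configuration} on $[0,t)$ is a configuration $\omega$ together with one number $y_k\in[0,L_{0,k}(\omega)]$ for each block $k$. We extend $\mu_t$ to decorated configurations as $e^{\theta V(t)-t\eta(\theta)}\Pi(d\omega)\prod_kdy_k$. Given $\omega$, the $y_k$ are independent and uniformly distributed. We write $P_\omega$ for this conditional law. Put
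\[
\uL_{j,k}=L_{j,k}\exp\{-K(1+M_k)A_{k-j}\},
\]
which depends only on the points in $[j,k+1)$. If $j$ is left-good and $0\le i\le j\le k$, then \eqref{eq:lipgood} gives
\begin{equation}\label{eq:mono}
L_{0,k}\,e^{-2K(1+M_k)A_{k-j}}\le\uL_{j,k}\le L_{0,k},\qquad\uL_{j,k}\le\uL_{i,k}.
\end{equation}

\begin{definition}
An integer $j\in[0,t]$ is a \emph{cut} if it is good and $y_k\le\uL_{j,k}$ for every block $k\ge j$.
\end{definition}

By \eqref{eq:mono} and Lemma~\ref{lem:good}(ii), each good time in $[0,t]$ is a cut with $P_\omega$-probability at least $e^{-2\kappa}$. So Lemma~\ref{lem:apriori} gives
\begin{equation}\label{eq:Un}
U_n:=\mu_n(0\text{ and }n\text{ are cuts})\asymp1,\qquad\mu_t(0\text{ is a cut})\asymp1.
\end{equation}

We use three kinds of decorated configurations on intervals $[0,\tau)$:
\begin{itemize}
\item an \emph{initial piece} has integer length $\tau\ge0$, and its only cut is $\tau$;
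\item a \emph{middle piece} has integer length $\tau\ge1$, and its only cuts are $0$ and $\tau$;
\item a \emph{final piece} has length $\tau\ge0$ with $t-\tau\in\Z$, and its only cut is $0$.
\end{itemize}
Let $p^-$, $p$ and $p^+$ be the sums over $\tau$ of the restrictions of $\mu_\tau$ to these three sets. The measure $p^+$ depends on the fractional part of $t$, and all estimates below are uniform in it. Let $W$ be the sum of $f$ over the points of a piece. Every piece has a good endpoint, so $|W|\le K\lceil\tau\rceil$. Each of the three measures is $e^{\theta W-\tau\eta(\theta)}$ times a measure that does not depend on $\theta\in J$. We write $|\cdot|$ for total mass.

\begin{lemma}\label{lem:pieces}
(i) For $l\ge0$, splitting at the cuts identifies the restriction of $\mu_t$ to configurations with exactly $l+1$ cuts with the restriction of $p^-\otimes p^{\otimes l}\otimes p^+$ to sequences of total length $t$.

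(ii) The measure $p$ is a probability measure, $p(\tau=1)\ge c$, and $|p^\pm|\asymp1$.

(iii) Middle pieces of length one with no point have positive mass. For each set of marks of positive $\varphi$-measure, so do the middle pieces that have exactly one point, with mark in that set.
\end{lemma}

\begin{proof}
Fix an integer $j\in[0,t]$. By \eqref{eq:mono}, $(\omega,y)$ is a decorated configuration with a cut at $j$ if and only if
\[
j\text{ is left-good and }y_k\le L_{0,k}\text{ for }k<j,\qquad j\text{ is right-good and }y_k\le\uL_{j,k}\text{ for }k\ge j.
\]
The first condition says that the left part is a decorated configuration with a cut at its right end. The second says that the right part, shifted by $-j$, is a decorated configuration with a cut at $0$. On this product set, $\mu_t=\mu_j\otimes\mu_{t-j}$. The cuts of the whole are exactly the cuts of the two parts. Indeed, if $i<j$ is a cut of the left part, then $y_k\le\uL_{j,k}\le\uL_{i,k}$ for $k\ge j$; the other implications are immediate. Iterating gives (i).

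The same factorization gives $\sum_nU_nx^n=\sum_{l\ge0}(\int x^\tau dp)^l$. By \eqref{eq:Un}, the left side is finite for $0<x<1$ and diverges as $x\uparrow1$. Hence $|p|=1$. Also $p(\tau=1)=U_1\ge c$. Next, let $\cA$ be a set of pieces of one kind, all of which fit into $[0,t)$ at the indicated place. The factorization and \eqref{eq:Un} give
\begin{equation}\label{eq:insert}
\begin{gathered}
\mu_t(\text{the initial piece is in }\cA)\ge c\,p^-(\cA),\qquad\mu_t(\text{the final piece is in }\cA)\ge c\,p^+(\cA),\\
\mu_t(\text{a middle piece in }\cA\text{ starts at }j)\ge c\,p(\cA).
\end{gathered}
\end{equation}
Letting $t\to\infty$ with fixed fractional part gives $|p^\pm|\le C$. The empty pieces of length less than one give $|p^\pm|\ge c$.

The first claim in (iii) is clear. For the second, we may assume that $m$ is bounded on the given set. Place one such point in the central block of a long, otherwise empty interval. Both endpoints are good, so with positive conditional probability they are cuts. One of the resulting middle pieces contains the point.
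\end{proof}

The next lemma bounds the probability of a long stretch without cuts, conditionally on the path. Put $q=1-e^{-2\kappa}$ and, for $n\le n'\le\infty$,
\[
b(n,n')=2K(K+1)\sum_{\ell\ge1}\ell q^{\ell-1}\sum_{n/(2\ell)\le k\le n'}A_{k-1}.
\]
Let $\D=\{1,2,4,\dots\}$. Since $\sum_kk^vA_{k-1}<\infty$, we have
\begin{equation}\label{eq:b}
b(n,\infty)=o(n^{-v}),\qquad\sum_{n\in\D}n^vb(n,4n)<\infty,\qquad\sum_{n\in\D}n^vb(n,\infty)<\infty\ \text{ if }v\ge1.
\end{equation}
The first claim follows from $n^v\le(2\ell k)^v$ and dominated convergence. For the second, at most $C\log(2\ell)$ elements of $\D$ lie in $[k/4,2\ell k]$. For the third, the sum of $n^v$ over $n\in\D$ with $n\le2\ell k$ is at most $2(2\ell k)^v$.

\begin{lemma}\label{lem:quenched}
Suppose the window $I=\{x,\dots,x+n-1\}$ is not poor for $\omega$. Then for every integer $n'\ge n$,
\[
P_\omega(\text{no cut in }I)\le b(n,\infty),\qquad P_\omega(\text{no cut in }I,\text{ some cut in }[x,x+n'])\le b(n,n').
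\]
If $h$ decays exponentially, the first probability is at most $Ce^{-cn}$.
\end{lemma}

\begin{proof}
We make successive trials. The first starts at the first good time $j_1\in I$. A trial starting at $j_i$ \emph{fails} if $y_k>\uL_{j_i,k}$ for some block $k\ge j_i$. In that case let $k_i$ be the first such block, and start the next trial at the first good time of $I$ after $k_i$, if there is one. Each trial uses only variables $y_k$ that earlier trials have not examined. So, given the earlier trials, it fails with probability at most $q$. If $j\ge j_i$ is good, then by \eqref{eq:mono} and summation by parts the conditional probability that $j\le k_i<j_i+n'$ is at most
\begin{equation}\label{eq:long}
\sum_{j\le k<j_i+n'}2K(1+M_k)A_{k-j_i}\le2K(K+1)\sum_{j-j_i+1\le k\le n'}A_{k-1}.
\end{equation}
This also holds for $n'=\infty$.

Suppose $I$ has no cut and $\ell$ trials are made. They all fail, and the intervals $[j_i,k_i]$ cover the good times of $I$. So for some $i\le\ell$, the interval $[j_i,k_i]$ contains at least $n/(2\ell)$ good times. Then $k_i\ge j$, where $j$ is the $\lceil n/(2\ell)\rceil$-th good time counted from $j_i$, and $j-j_i+1\ge n/(2\ell)$. If there is also a cut $j^*\in[x,x+n']$, then $y_k\le\uL_{j^*,k}\le\uL_{j_i,k}$ for $k\ge j^*$, and so $k_i<j^*\le j_i+n'$. For given $\ell$ and $i$, we use \eqref{eq:long} for trial $i$ and the bound $q$ for the others. Summing over $i$ and $\ell$ gives both inequalities.

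If $h$ decays exponentially, \eqref{eq:long} shows that the number $\nu_i$ of good times in $[j_i,k_i]$ has a uniform exponential tail on the event of failure. So for small $c$, the conditional expectation of $e^{c\nu_i}1_{\{\text{trial $i$ fails}\}}$ is at most some $q'<1$. The probability of no cut in $I$ is then at most $e^{-cn/2}\sum_\ell(q')^\ell$.
\end{proof}

\subsection{Moments of the pieces}

Write $\bE$ for expectation under $p$. The trivial bound $|W|\le K\tau$ would cost half of the available moments. The next result shows that, after centering, $W$ behaves like $\sqrt\tau$.

\begin{proposition}\label{prop:moments}
For $\theta\in J'$, the derivative $\rho=\eta'(\theta)$ exists, equals $\bE[W]/\bE[\tau]$, and is Lipschitz in $\theta$. Put $Y=W-\rho\tau$ and $S=1+\sqrt\tau+|Y|$. Then, uniformly in $\theta\in J'$,
\begin{equation}\label{eq:UI}
\lim_{n\to\infty}\int_{\tau\ge n}S^{2v+2}\,dp=0,\qquad\lim_{n\to\infty}\int_{\tau\ge n}S^{2v}\,dp^\pm=0.
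\end{equation}
\end{proposition}

\begin{proof}
For $n\in\D$, write $\tau\sim n$ for $n\le\tau<2n$.

\emph{Step 1: lengths.} Let $n=2k\ge2$ and $t=5k$, and let $\cA$ be a set of middle pieces with $\tau\sim n$. For $0\le j<k$, consider the event that a piece in $\cA$ starts at $j$. These events are disjoint. On each of them, $\{k,\dots,2k-1\}$ has no cut and $[k,5k]$ has one. Suppose they are all contained in an event $\mathcal E$ that depends only on $\omega$. Then \eqref{eq:insert}, \eqref{eq:poor} and Lemma~\ref{lem:quenched} give
\begin{equation}\label{eq:palm}
ck\,p(\cA)\le b(k,4k)\,\mu_t(\mathcal E)+Ce^{-k}.
\end{equation}
Put $\beta_n=C(b(n/2,2n)+e^{-n/4})$ for $n\ge2$, $\beta_1=C$, and $\beta_n'=C(b(n,\infty)+e^{-n/4})$. Taking $\mathcal E$ to be the whole space gives the first of the bounds
\begin{equation}\label{eq:lengths}
p(\tau\sim n)\le\beta_n/n,\qquad p^\pm(\tau\ge n)\le\beta_n',\qquad\theta\in J.
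\end{equation}
The second follows from the same three estimates as $t\to\infty$, because an initial or final piece with $\tau\ge n$ leaves the first or last window of size $n$ without a cut.

By \eqref{eq:b}, $\sum_{n\in\D}n^v\beta_n<\infty$, so $\bE[\tau]\le C$. We \emph{define} $\rho=\bE[W]/\bE[\tau]$ and $Y=W-\rho\tau$. Then $\bE[Y]=0$, $|\rho|\le K$ and $|Y|\le2K\lceil\tau\rceil$.

\emph{Step 2: a maximal inequality.} Let $\theta\in J'$, and fix $0<u_0\le1/(8K)$ with $J'+[-u_0,u_0]\subset J$. For $|u|\le u_0$ put
\[
\Phi(u)=\eta(\theta+u)-\eta(\theta)-\rho u,\qquad\Psi(u)=\max\{\Phi(u),\Phi(-u)\}.
\]
The measure $e^{uY-\Phi(u)\tau}dp$ is the law $p^{\theta+u}$ of the middle piece at parameter $\theta+u$. Therefore
\begin{equation}\label{eq:one}
\bE\big[e^{uY-\Phi(u)\tau}\big]=1.
\end{equation}
Jensen's inequality and $|Y|\le2K\tau$ give $0\le\Phi(u)\le2K|u|$.

Let $Y^*$ be the maximum of $|V(s)-\rho s|$ over $s=t$ and the good times $s\in[0,t]$. We claim that
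\begin{equation}\label{eq:max}
\mu_t(Y^*\ge x)\le Ce^{-ux+t\Psi(u)},\qquad x\ge0,\quad0\le u\le u_0.
\end{equation}
Let $\mathcal E_j$ be the event that $j$ is the first good time in $[0,t]$ with $V(j)-\rho j\ge x$. It occurs exactly when $j$ is right-good and the restriction of $\omega$ to $[0,j)$ lies in a certain set $\mathcal E_j'$. By \eqref{eq:split} and Lemma~\ref{lem:apriori}, $\mu_t^{\theta'}(\mathcal E_j)\asymp\mu_j^{\theta'}(\mathcal E_j')$ for all $\theta'\in J$. Hence
\[
\mu_t^\theta(\mathcal E_j)\le Ce^{-ux+j\Phi(u)}\mu_j^{\theta+u}(\mathcal E_j')\le Ce^{-ux+t\Psi(u)}\mu_t^{\theta+u}(\mathcal E_j).
\]
The events $\mathcal E_j$ are disjoint, so we may sum over $j$. Negative deviations are treated with $-u$, and $s=t$ by Markov's inequality. This proves \eqref{eq:max}.

Now apply \eqref{eq:palm} with $\cA=\{\tau\sim n,\ |Y|\ge x\}$ and $\mathcal E=\{Y^*\ge x/2\}$. We may assume $x\le4Kn$, and then $e^{-n/2}\le e^{-n/4}e^{-ux/2}$. For initial and final pieces we argue in the same way with $2n\le t<2n+1$. After enlarging the constants in $\beta_n$ and $\beta_n'$, we obtain for all $n\in\D$, $x\ge0$ and $0\le u\le u_0$,
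\begin{equation}\label{eq:joint}
p(\tau\sim n,|Y|\ge x)\le\frac{\beta_n}{n}e^{-ux/2+3n\Psi(u)},\qquad p^\pm(\tau\sim n,|Y|\ge x)\le\beta_n'e^{-ux/2+3n\Psi(u)}.
\end{equation}

\emph{Step 3: a quadratic bound.} We show that for a large constant $\Gamma$, independent of $\theta\in J'$,
\begin{equation}\label{eq:quad}
\Psi(u)\le\Gamma u^2,\qquad0\le u\le u_0.
\end{equation}
In this step $c$ and $C$ do not depend on $\Gamma$, and we take $\Gamma\ge16/u_0^2$. For $u\ge2K/\Gamma$, the claim follows from $\Psi(u)\le2Ku$. By induction on scales, it suffices to prove it at a given $u\in(0,2K/\Gamma)$, assuming that it holds on $[4u,u_0]$. Note that $4u\le u_0$. Put $T=1/(\Gamma u^2)$, so that $T>\Gamma/(4K^2)\ge1$.

For $n\le T$, use \eqref{eq:joint} at the point $4/\sqrt{\Gamma n}\in[4u,u_0]$. It gives $p(\tau\sim n,|Y|\ge x)\le C\beta_nn^{-1}e^{-2x/\sqrt{\Gamma n}}$. Since $u\le1/\sqrt{\Gamma n}$ and $|Y|\le4Kn$, it follows that
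\begin{equation}\label{eq:small}
\bE[e^{u|Y|};\tau\sim n]\le C\beta_n/n,\qquad\bE[Y^2e^{u|Y|};\tau\sim n]\le C\beta_n\min\{\Gamma,n\}.
\end{equation}
For $n>T/2$, use \eqref{eq:joint} at the points $0$ and $4u$. This gives
\begin{equation}\label{eq:large}
u\,\bE[|Y|;\tau\sim n]\le\frac{\beta_n}{n}\,u\int_0^\infty\min\{1,e^{-2ux+48n/T}\}dx\le\frac{25\beta_n}{T}.
\end{equation}

Suppose that $\Phi(\pm u)>1/T$ for one of the two signs. Then \eqref{eq:one} gives
\[
1\le\bE\big[e^{\pm uY-\tau/T};\tau\le T\big]+p^{\theta\pm u}(\tau>T).
\]
Using $e^a\le1+a+\frac12a^2e^{\max(a,0)}$ and $\bE[Y]=0$, and multiplying by $T$, we get
\[
\bE[\tau;\tau\le T]\le Tp^{\theta\pm u}(\tau>T)+Tu\,\bE[|Y|;\tau>T]+\bE\Big[\Big(\frac{Y^2}{\Gamma}+\frac{\tau^2}{T}\Big)e^{u|Y|};\tau\le T\Big].
\]
The left side is at least $p(\tau=1)\ge c$. By \eqref{eq:lengths}, \eqref{eq:large}, \eqref{eq:small} and $T>\Gamma/(4K^2)$, the right side is at most $C\sum_{n\in\D}\beta_n\min\{1,n/\Gamma\}$. This tends to $0$ as $\Gamma\to\infty$, so we have a contradiction for large $\Gamma$. Hence $\Psi(u)\le1/T=\Gamma u^2$.

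\emph{Step 4: conclusion.} The bounds $0\le\Phi(u)\le\Gamma u^2$ show that $\eta'(\theta)=\rho$. Adding them at two points $\theta,\theta+u\in J'$, with increments $u$ and $-u$, gives $0\le u(\eta'(\theta+u)-\eta'(\theta))\le2\Gamma u^2$. So $\eta'$ is Lipschitz. Taking $u=u_0/\sqrt n$ in \eqref{eq:joint} now gives
\[
\int_{\tau\sim n}S^{2v+2}dp\le Cn^v\beta_n,\qquad\int_{\tau\sim n}S^{2v}dp^\pm\le Cn^v\beta_n'.
\]
By \eqref{eq:b}, this proves \eqref{eq:UI} for $p$, and for $p^\pm$ when $v\ge1$. For $p^\pm$ and $v=0$ we use \eqref{eq:lengths}.
\end{proof}

\section{Convergence of transforms and proofs of the results in Section~\ref{sec:main}}\label{sec:proofs}

From now on $\theta\in J'$, and all error terms are uniform in $\theta$. Let $\bar p=p^-\otimes p^+$. Under $\bar p$, the symbols $\tau$, $W$ and $Y$ denote sums over the two pieces, and $S=1+\sqrt\tau+|Y|$. The second limit in \eqref{eq:UI} then holds for $\bar p$ too.

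Let $\cR_t$ be the event that there is a cut and that the initial and final pieces have total length at most $t/2$. Outside $\cR_t$, the first or the last window of size $\lfloor t/4\rfloor$ has no cut. So Lemma~\ref{lem:quenched} and \eqref{eq:b} give $P_\omega(\cR_t)=1-o(t^{-v})$ uniformly in $\omega$, unless one of these windows is poor. By \eqref{eq:poor}, uniformly over functions $0\le G\le C$,
\begin{equation}\label{eq:relative}
\int G(V(t)-\rho t)\,d\mu_t=(1+o(t^{-v}))\int_{\cR_t}G(V(t)-\rho t)\,d\mu_t+O(e^{-t/4}).
\end{equation}
The first error here is relative, which matters because the integrals of interest are of order $t^{-1/2}$.

Let $U_n(\xi)$ be the $\mu_n$-integral of $e^{i\xi(V(n)-\rho n)}$ over the event that $0$ and $n$ are cuts. By Lemma~\ref{lem:pieces},
\begin{align}
\sum_{n\ge0}U_n(\xi)x^n&=\frac1{1-\bE[x^\tau e^{i\xi Y}]},\qquad|x|<1,\label{eq:gf}\\
\chi_t(\xi):=\int_{\cR_t}e^{i\xi(V(t)-\rho t)}d\mu_t&=\int_{\tau\le t/2}e^{i\xi Y}\,U_{t-\tau}(\xi)\,d\bar p.\label{eq:chi}
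\end{align}

\subsection{Proof of Theorem~\ref{thm:mgf}}

\begin{proof}
\emph{Smoothness.} Since $W$ is bounded on $\{\tau\le n\}$, the function $\theta\mapsto\bE[Y;\tau\le n]$ is Lipschitz, with derivative $\bE[Y^2-\rho'\tau;\tau\le n]$ almost everywhere. Integrate in $\theta$ and let $n\to\infty$. Since $\bE[Y]=0$, we find $\rho'=\bE[Y^2]/\bE[\tau]$ almost everywhere. This ratio is continuous by \eqref{eq:UI}. So $\eta\in C^2$ and the first of the following formulas holds; the second defines $\psi$:
\begin{equation}\label{eq:formulas}
\eta''(\theta)=\frac{\bE[Y^2]}{\bE[\tau]},\qquad\psi(\theta)=\frac{|\bar p|}{\bE[\tau]}>0.
\end{equation}
If $Y=0$ almost surely, Lemma~\ref{lem:pieces}(iii) gives first $\rho=0$ and then $f=0$ almost everywhere, contrary to (IV). Hence $\eta''>0$.

Suppose $\eta\in C^{k+1}$ with $1\le k\le2v$. Differentiating in $\theta$ multiplies $e^{\theta W-\tau\eta}$ by $Y$ and turns a factor $Y$ into $-\tau\eta''$. So for $l\le k$, the $l$-th derivatives of $Y^2e^{\theta W-\tau\eta}$ and $\tau e^{\theta W-\tau\eta}$ are bounded by $CS^{l+2}e^{\theta W-\tau\eta}$. By \eqref{eq:UI}, their integrals over $\{\tau\le n\}$ converge uniformly as $n\to\infty$. Thus $\bE[Y^2]$ and $\bE[\tau]$ are $C^k$, and $\eta\in C^{k+2}$. By induction, $\eta\in C^{2v+2}$.

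For $k\le2v+2$, define $B_k$ by $\partial_\theta^ke^{\theta W-\tau\eta}=B_ke^{\theta W-\tau\eta}$. Then $|B_k|\le CS^k$, and the same argument gives continuous derivatives
\begin{equation}\label{eq:Bk}
\partial_\theta^k\,\bE[\tau^j]=\bE[B_k\tau^j]\quad(k+2j\le2v+2),\qquad\partial_\theta^k\,|\bar p|=\int B_k\,d\bar p\quad(k\le2v).
\end{equation}
In particular $\psi\in C^{2v}$.

\emph{Convergence.} The series $\sum_{n\ge0}p(\tau>n)x^n=(1-\bE[x^\tau])/(1-x)$ has no zero in the closed unit disc, because $p(\tau=1)>0$. By \eqref{eq:UI}, it belongs to the Banach algebra of Lemma~\ref{lem:wiener} and depends continuously on $\theta$. The same is then true of its inverse, which is $\sum_n(U_n-U_{n-1})x^n$ with $U_{-1}=0$. These inverses form a compact set, so $U_n=1/\bE[\tau]+o(n^{-v})$ uniformly in $\theta$. Since $\bar p(\tau>t/2)=o(t^{-v})$, \eqref{eq:chi} gives $\chi_t(0)=\psi+o(t^{-v})$. Now \eqref{eq:relative} with $G=1$ gives \eqref{eq:mgf}.

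So far $\psi$ could depend on the fractional part of $t$, through $p^+$. Write it as a $1$-periodic function $\psi_1(t)$. After a change of time unit, the same proof gives for each $a>0$ an $a$-periodic function $\psi_a(t)$ with $e^{-t\eta}\E[e^{\theta V(t)}]-\psi_a(t)\to0$. Thus $\psi_1(t+a)-\psi_1(t)\to0$. This difference is $1$-periodic, so it vanishes, and $\psi_1$ is constant. As $J'$ was arbitrary, the first part of the theorem is proved.

\emph{Exponential memory.} In this case Lemma~\ref{lem:quenched}, \eqref{eq:poor} and \eqref{eq:insert} show that $\tau$ has an exponential tail under $p$ and $\bar p$, and that $\mu_t^{\theta'}(\text{no cut})\le Ce^{-ct}$ for $\theta'\in J$. Since $|W|\le K\lceil\tau\rceil$, the functions
\[
P(x,w)=\bE[x^\tau e^{wW}],\qquad\bar P(x,w)=\int x^{\lfloor\tau\rfloor}e^{wW}d\bar p
\]
are analytic and bounded for $|x|<1+2\delta$ and $|w|<\delta$, if $\delta$ is small. After decreasing $\delta$, the only zero of $1-P(x,0)$ in $|x|\le1+\delta$ is the simple zero $x=1$. For small complex $w$ there is therefore a unique zero $x(w)$ in this disc, and it is simple and analytic in $w$.

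The integral of $e^{wV(t)}$ over configurations with a cut is the coefficient of $x^{\lfloor t\rfloor}$ in $\bar P/(1-P)$. The other configurations contribute at most $e^{t(\eta(\theta')-\eta(\theta))}\mu_t^{\theta'}(\text{no cut})$, where $\theta'=\theta+\operatorname{Re}w$. So for small $w$ the residue theorem gives
\[
e^{-t\eta(\theta)}\E\big[e^{(\theta+w)V(t)}\big]=\frac{\bar P(x(w),w)}{\partial_xP(x(w),w)}\,x(w)^{-\lfloor t\rfloor-1}+O(e^{-ct}).
\]
For real $w$, \eqref{eq:one} shows that $x(w)=e^{\eta(\theta)-\eta(\theta+w)}$. This extends $\eta$ analytically. After multiplication by $x(w)^t$, the main term is analytic in $w$ and depends on $t$ only through its fractional part. For real $w$ it equals $\psi(\theta+w)$, by \eqref{eq:mgf}. By the identity theorem it is an analytic extension of $\psi$ that does not depend on $t$. The error remains exponentially small for $w$ near $0$.
\end{proof}

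\subsection{The characteristic function of the tilted process}

With polynomial memory we have no analytic extension of $\eta$ and $\psi$, and we use their Taylor polynomials. For a $C^{2v}$ function $H$ of $\theta$, put
\[
H_*(\xi)=\sum_{k=0}^{2v}\frac{H^{(k)}(\theta)}{k!}(i\xi)^k,\qquad\text{and let}\qquad\Omega(\xi)=\sum_{k=2}^{2v+2}\frac{\eta^{(k)}(\theta)}{k!}(i\xi)^k.
\]
The following result is proved in Appendix~\ref{app:fourier}.

\begin{proposition}\label{prop:fourier}
There is $\delta\in(0,1)$ such that $\operatorname{Re}\Omega(\xi)\le-c\xi^2$ for $|\xi|\le\delta$ and, uniformly in $\theta\in J'$,
\begin{equation}\label{eq:L1}
\int_{-\delta}^\delta\big|\chi_t(\xi)-\psi_*(\xi)e^{t\Omega(\xi)}\big|\,d\xi=o(t^{-v-1/2}).
\end{equation}
Moreover, $\sup_{\delta\le|\xi|\le T}|\chi_t(\xi)|=O(t^{-v-1})$ in each of these cases: $f$ is lattice and $T=\pi$; $f$ is non-lattice and $T$ is fixed and finite; \eqref{eq:cramer} holds and $T=\infty$.
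\end{proposition}

\subsection{Proofs of Theorems~\ref{thm:LD} and \ref{thm:MD}}

\begin{proof}[Proof of Theorem~\ref{thm:LD}]
Here $\rho=R$. Put $G(x)=g(x)e^{-\theta x}1_{x\ge0}$. The left side of \eqref{eq:tail} equals $e^{-t\cI(R)}\int G(V(t)-Rt)d\mu_t$. The same is true of \eqref{eq:local} if we take $G=1_{\{0\}}$ and $\hat g=1$. By \eqref{eq:relative}, it suffices to expand
\[
\langle G\rangle_t:=\int_{\cR_t}G(V(t)-Rt)\,d\mu_t.
\]
We first note that
\begin{equation}\label{eq:laplace}
\frac1{2\pi}\int_{-\delta}^\delta\hat g(\theta+i\xi)\chi_t(\xi)\,d\xi=\frac1{\sqrt{2\pi t\eta''(\theta)}}\bigg(\sum_{k=0}^v\frac{c_k[\hat g\psi]}{t^k}+o(t^{-v})\bigg).
\end{equation}
Indeed, by \eqref{eq:L1} we may replace $\chi_t$ by $\psi_*e^{t\Omega}$. Substitute $\xi=x/\sqrt{t\eta''}$, factor out $e^{-x^2/2}$, and expand the rest in powers of $t^{-1/2}$ through $t^{-v}$. The remainder in the integrand is at most $t^{-v-1/2}e^{-cx^2}$ times a polynomial in $|x|$. Odd powers of $x$ integrate to zero, and the Gaussian average of $(i\xi)^{2l}$ is $(-1)^l(2l-1)!!\,(t\eta'')^{-l}$. The $j$-th term of the exponential series carries a factor $t^j/j!$, so it contributes to $t^{-k}$ when $l=k+j$. This gives \eqref{eq:ck}.

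In the lattice case $V(t)-Rt\in\Z$, so $\langle G\rangle_t=\frac1{2\pi}\int_{-\pi}^\pi\hat g(\theta+i\xi)\chi_t(\xi)d\xi$. Part (1) follows from \eqref{eq:laplace} and the last assertion of Proposition~\ref{prop:fourier}.

In the non-lattice case, $G$ is integrable and has total variation at most $2\theta\int G$. Its Fourier transform $\hat g(\theta+i\xi)$ is therefore bounded by $C/(1+|\xi|)$. For $T\ge2$, let $G^-\le G\le G^+$ be given by Lemma~\ref{lem:vaaler}. Their transforms vanish outside $[-T,T]$ and differ from that of $G$ by at most $C/T$. By Fourier inversion, both $\langle G^-\rangle_t$ and $\langle G^+\rangle_t$, and hence $\langle G\rangle_t$, differ from the left side of \eqref{eq:laplace} by at most
\[
\frac{C}{T\sqrt t}+C\log T\cdot\sup_{\delta\le|\xi|\le T}|\chi_t(\xi)|.
\]
Under \eqref{eq:cramer}, take $T=t^{v+1}$. If $v=0$, let $t\to\infty$ and then $T\to\infty$. In both cases the error is $o(t^{-v-1/2})$, which proves part (2).
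\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MD}]
Passing to subsequences, we may assume that $y$ converges in $[0,\infty]$. Theorem~\ref{thm:mgf} with $\theta=u/\sqrt t$ shows that $(V(t)-rt)/\sqrt t$ converges in law to $N(0,\sigma^2)$. Since $\cI(r+x)=x^2/(2\sigma^2)+o(x^2)$, this settles the case of a finite limit.

Let $y\to\infty$ and $R=r+\sigma y/\sqrt t$. Then $R=\eta'(\theta)$ with $\theta\to0$ and $\sigma\theta\sqrt t/y\to1$. The function $G(x)=e^{-\theta x}1_{x\ge0}$ has total variation $2$. Apply Lemma~\ref{lem:vaaler} with $T=\delta$. The transforms of $G^\pm$ are $(\theta+i\xi)^{-1}+O(1)$, so \eqref{eq:L1} and dominated convergence give
\[
\theta\sqrt t\,\langle G^\pm\rangle_t=\frac{\sqrt t}{2\pi}\int_{-\delta}^\delta\frac{\theta}{\theta+i\xi}\,\psi_*(\xi)e^{t\Omega(\xi)}d\xi+o(1)\longrightarrow\frac{\psi(0)}{\sigma\sqrt{2\pi}}.
\]
As $\psi(0)=1$, \eqref{eq:relative} yields $\PP(V(t)\ge Rt)=(1+o(1))e^{-t\cI(R)}/(y\sqrt{2\pi})$, which is the assertion. If $v\ge1$, then $\cI\in C^3$ and $y^2/2-t\cI(R)=O(y^3/\sqrt t)$.
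\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:fourier}}\label{app:fourier}

Put $F(s,\xi)=\bE[e^{is\tau+i\xi Y}]$. By \eqref{eq:UI}, $F$ is jointly continuous in $(\theta,s,\xi)$ and has $v+1$ bounded continuous derivatives in $s$. If $F(\cdot,\xi)$ never equals $1$, then \eqref{eq:gf} extends continuously to the closed disc, and
\begin{equation}\label{eq:inv}
U_n(\xi)=\frac1{2\pi}\int_{-\pi}^\pi\frac{e^{-ins}}{1-F(s,\xi)}\,ds.
\end{equation}

\subsection{Frequencies away from zero}

Write $s\tau+\xi Y=s'\tau+\xi W$ with $s'=s-\rho\xi$. By Lemma~\ref{lem:pieces}(iii),
\begin{equation}\label{eq:aper}
F(s,\xi)=1\quad\Longrightarrow\quad s'\in2\pi\Z\ \text{ and }\ e^{i\xi f}=1\ \ \varphi\text{-a.e.}
\end{equation}
Now consider only pieces of length one that are empty or have a single point with $m(z)\le K$. For these, $\uL_{0,0}e^{\theta W-\eta}\ge c$, and so
\[
\operatorname{Re}(1-F)\ge c(1-\cos s')+c\int_{m\le K}(1-\cos(s'+\xi f))d\varphi\ge c\int_{m\le K}(1-\cos(\xi f))d\varphi.
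\]
Under \eqref{eq:cramer} this is bounded below for large $|\xi|$, by the choice of $K$. With \eqref{eq:aper} and compactness, we get $|1-F|\ge c$ for $\delta\le|\xi|\le T$ in each of the three cases, for any fixed $\delta>0$. Integrating by parts $v+1$ times in \eqref{eq:inv} gives $|U_n(\xi)|\le Cn^{-v-1}$ there. By \eqref{eq:chi}, this proves the last assertion of the proposition.

\subsection{The renewal sequence near zero}

Let $\bar\tau(\theta)=\bE[\tau]$. Choose $\delta\in(0,1)$ so that $\operatorname{Re}\Omega\le-c\xi^2$ and $|\bar\tau_*|\ge1/2$ for $|\xi|\le\delta$. We show that
\begin{equation}\label{eq:UL1}
\int_{-\delta}^\delta\Big|U_n(\xi)-\frac{e^{n\Omega(\xi)}}{\bar\tau_*(\xi)}\Big|\,d\xi=o(n^{-v-1/2}).
\end{equation}
Put $\varrho=|s|^{1/2}+|\xi|$, and give the monomial $s^j\xi^k$ the weight $2j+k$. Say that a function is $O^*(d)$ if its $l$-th derivative in $s$ is $O(\varrho^{d-2l})$ as $\varrho\to0$, for each $0\le l\le v+1$. Define $o^*(d)$ in the same way. A monomial of weight $d$ is $O^*(d)$, and orders add under multiplication. If a function is $O^*(2)$ and has modulus at least $c\varrho^2$, its reciprocal is $O^*(-2)$.

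The function $e^{is\tau+i\xi Y}$ differs from the sum of its Taylor terms of weight at most $d$ by no more than $C(\varrho S)^d\min\{1,\varrho S\}$. Differentiating $l$ times in $s$ turns the remainder for $d=2v+2$ into $(i\tau)^l$ times the remainder for $d=2v+2-2l$. So by \eqref{eq:UI}, $F$ equals its Taylor polynomial of weight $2v+2$ up to an error $o^*(2v+2)$.

To identify this polynomial, put $\Delta=-is-\Omega(\xi)$, which satisfies $|\Delta|\asymp\varrho^2$. We have
\[
e^{is\tau+i\xi Y}=e^{-\Delta\tau}\,e^{i\xi Y-\tau\Omega(\xi)},
\]
and the Taylor terms of the last factor are $B_k(i\xi)^k/k!$ for $k\le2v+2$. Hence
\[
F=\sum_{k+2j\le2v+2}\bE[B_k\tau^j]\,\frac{(i\xi)^k(-\Delta)^j}{k!\,j!}+o^*(2v+2).
\]
By \eqref{eq:Bk}, the terms with $j=0$ add up to $1$ and those with $j=1$ add up to $-\Delta\bar\tau_*$. Therefore
\[
1-F=\Delta(\bar\tau_*+\Delta Q)+o^*(2v+2)
\]
for a polynomial $Q(s,\xi)$ with bounded coefficients. Near the origin, both $1-F$ and $\Delta(\bar\tau_*+\Delta Q)$ are $O^*(2)$ and have modulus at least $c\varrho^2$. So their reciprocals differ by $o^*(2v-2)$. Also, the reciprocals of $\Delta(\bar\tau_*+\Delta Q)$ and $\bar\tau_*(1-e^{-\Delta})$ differ by a function that is smooth near the origin.

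Consider the function
\[
\cD(s,\xi)=\frac1{1-F}-\frac1{\bar\tau_*(1-e^{-\Delta})}\qquad\text{on }(\R/2\pi\Z)\times[-\delta,\delta].
\]
For $\xi\ne0$, its $n$-th Fourier coefficient in $s$ is the difference inside \eqref{eq:UL1}. By \eqref{eq:aper}, its only possible singularity is the origin. Thus $\cD=\cD_1+\cD_2$, where $\cD_1$ is periodic with $v+1$ bounded derivatives in $s$, and $\cD_2$ is $o^*(2v-2)$ and supported near the origin. The contribution of $\cD_1$ to \eqref{eq:UL1} is $O(n^{-v-1})$.

For $\cD_2$, take a smooth function $\vartheta$ that equals $1$ on $[-1,1]$ and has compact support. Then $\vartheta_n=\vartheta(ns)\vartheta(\sqrt n\xi)$ is $O^*(0)$ uniformly in $n$. The set $\{\varrho\le a\}$ has area proportional to $a^3$. So the contribution of $\vartheta_n\cD_2$ is at most
\[
\iint_{\varrho\le Cn^{-1/2}}o(\varrho^{2v-2})\,ds\,d\xi=o(n^{-v-1/2}).
\]
After $v+1$ integrations by parts in $s$, the contribution of $(1-\vartheta_n)\cD_2$ is at most
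\[
n^{-v-1}\iint_{n^{-1/2}\le\varrho\le C}o(\varrho^{-4})\,ds\,d\xi=n^{-v-1}\,o(\sqrt n).
\]
This proves \eqref{eq:UL1}.

\subsection{The initial and final pieces}

Call a function of $\xi$ negligible if its norm in $L^1(-\delta,\delta)$ is $o(t^{-v-1/2})$. By \eqref{eq:chi} and \eqref{eq:UL1}, $\chi_t$ differs negligibly from
\[
\frac{1}{\bar\tau_*}\int_{\tau\le t/2}e^{i\xi Y+(t-\tau)\Omega}\,d\bar p.
\]
For $\tau\le t/2$ and $|\xi|\le\delta$,
\[
\Big|e^{i\xi Y+(t-\tau)\Omega}-e^{t\Omega}\sum_{k=0}^{2v}\frac{B_k(i\xi)^k}{k!}\Big|\le Ce^{-ct\xi^2}(|\xi|S)^{2v}\min\{1,|\xi|S\}.
\]
This is Taylor's theorem when $|\xi|S\le1$; otherwise each term is bounded separately. By \eqref{eq:UI}, the $\bar p$-integral of the right side is $e^{-ct\xi^2}o(|\xi|^{2v})$ as $\xi\to0$, and is therefore negligible.

Next, $\int_{\tau>t/2}|B_k|d\bar p=o(t^{k/2-v})$ for $k\le2v$, while $\int|\xi|^ke^{-ct\xi^2}d\xi=O(t^{-(k+1)/2})$. So the restriction $\tau\le t/2$ can now be dropped. By \eqref{eq:Bk}, what remains is $e^{t\Omega}(\psi\bar\tau)_*/\bar\tau_*$. Since $(\psi\bar\tau)_*/\bar\tau_*=\psi_*+O(|\xi|^{2v+1})$, this proves \eqref{eq:L1}.\qed

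\section{Proofs of Propositions~\ref{prop:domain} and \ref{prop:sharp}}\label{app:aux}

\begin{proof}[Proof of Proposition~\ref{prop:domain}]
(i) Clearly $\Theta$ is contained in the stated interior. If $\theta$ is in that interior, then for some $\alpha>1$ we have $\E[e^{\alpha\theta V(t)}]\le e^{C(1+t)}$ for large $t$. This extends to all $t$, because requiring $[0,s)$ to be empty gives $\E[e^{\alpha\theta V(t+s)}]\ge e^{-\lambda_0s}\E[e^{\alpha\theta V(t)}]$. H\"older's inequality and $0\in\Theta$ now give $\theta\in\Theta$.

(ii) The spectral condition gives a positive solution of $x_j=2+\sum_iH_{ij}(1+x_i\E[Z_i])$. Put $e_i=\E[e^{\epsilon(1+x_iZ_i)}]-1$. For small $\epsilon>0$,
\begin{equation}\label{eq:lyap}
\sum_ie_iH_{ij}\le\epsilon(x_j-1)\qquad\text{for all }j.
\end{equation}
Let $N_j(t)$ and $V_j(t)$ be the number of points of type $j$ in $[0,t)$ and the sum of their marks. Then $\int_0^t\Lambda_i(X(s))ds\le\nu t+\sum_jH_{ij}V_j(t)$. The positive local martingale
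\[
\exp\Big\{\epsilon\sum_j\big(N_j(t)+x_jV_j(t)\big)-\sum_ie_i\int_0^t\Lambda_i(X(s))ds\Big\}
\]
has mean at most one, and by \eqref{eq:lyap} it is at least $e^{\epsilon M(t)-Ct}$. Hence $0\in\Theta$. Since $V\ge0$, all negative numbers belong to $\Theta$ too.

(iii) Now the $\gamma_{il}$ can be made arbitrarily small by enlarging $\nu$. So for any $\epsilon>0$ we can arrange \eqref{eq:lyap} with $x_j=2$, and the argument above gives $\E[e^{\epsilon M(t)}]\le e^{C_\epsilon t}$. Since $|V|\le M$, we get $\Theta=\R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We use the cluster representation \cite{HO}: immigrants arrive as a Poisson process of rate $\nu$, and each point independently has children at rate $h$ of its age. Let $\mathcal N_s$ be the number of points in the cluster of an immigrant within time $s$ of its arrival. In the stated range of $\theta$ we have $\E[e^{\theta\mathcal N_\infty}]<\infty$; see \cite{BT,GZ21}. The Poisson exponential formula gives $\eta(\theta)=\nu(\E[e^{\theta\mathcal N_\infty}]-1)$ and
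\[
e^{-t\eta(\theta)}\E[e^{\theta V(t)}]=\exp\Big(-\nu\int_0^t\E\big[e^{\theta\mathcal N_\infty}-e^{\theta\mathcal N_s}\big]ds\Big).
\]
Put $\bar h(s)=\int_s^\infty h$. The immigrant has a child after age $s$ with probability $1-e^{-\bar h(s)}$, so the integrand is at least $c\bar h(s)$.

In case (i), $\int_0^\infty\bar h=\infty$, so the expression above tends to zero. Under the probability measure $\mathbb Q$ obtained by tilting with $e^{\theta V(t)}$, the clusters restricted to $[0,t)$ still form a Poisson process. The number of clusters of size one is Poisson with mean at least $\nu t/e$, and is independent of the other clusters. Hence $\sup_k\mathbb Q(V(t)=k)\le C/\sqrt t$, and
\[
e^{t\cI(R)}\PP(V(t)\ge Rt)=e^{-t\eta(\theta)}\E[e^{\theta V(t)}]\sum_{k\ge Rt}e^{-\theta(k-Rt)}\mathbb Q(V(t)=k)=o(t^{-1/2}).
\]
In case (ii), taking logarithms gives $t\bar h(2t)\le\int_t^\infty\bar h=o(t^{-v})$. So $\bar h(t)=o(t^{-v-1})$, which implies the claim.
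\end{proof}

\section{Wiener's lemma and band-limited majorants}

We state the two classical results used in Section~\ref{sec:proofs}.

\begin{lemma}[Weighted Wiener lemma; see \cite{GRS}]\label{lem:wiener}
For $v\ge0$, the power series $\sum_{n\ge0}\alpha_nx^n$ with finite norm $\sum_n(1+n)^v|\alpha_n|$ form a Banach algebra. An element with no zero in the closed unit disc is invertible, and inversion is continuous.
\end{lemma}

\begin{lemma}[Beurling--Selberg majorants; see \cite{Vaaler}]\label{lem:vaaler}
There is an absolute constant $C$ with the following property. Let $G:\R\to\R$ be integrable and right-continuous, with finite total variation $\|G\|_{TV}$, and let $T>0$. Then there are continuous integrable functions $G^-\le G\le G^+$ whose Fourier transforms $\int e^{-i\xi x}G^\pm(x)dx$ vanish for $|\xi|>T$, and which satisfy $\int(G^+-G^-)dx\le C\|G\|_{TV}/T$.
\end{lemma}

\end{document}
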